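\documentclass[12pt]{article}
\usepackage[onehalfspacing]{setspace}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title{\bf\Large Coarse Information Design at a Random Price}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\noindent\textit{Abstract:}
We give a short proof of the dual expectations theorem of Lyu, Suen and Zhang. A convex value function is, up to an affine term, the surplus of a buyer who faces a random price. Each cutoff affects her purchase only when the price falls between the two neighboring posterior means, so it should equal the expected price on that event. One inequality makes this argument exact, and it also shows that interval partitions are optimal. A local version of the argument covers S-shaped and general value functions.
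\end{quote}

\section{Introduction}

A rating with few grades must draw lines somewhere. An inspector who sorts used cars into ``fair,'' ``good'' and ``excellent'' has to decide where good ends and excellent begins. Many buyers do not care about that line. Those who are quoted a low price would take a car of either grade, and those who are quoted a high price would take neither. The line matters only to buyers whose price lies between the average values of the two grades. They are best served if a car is called excellent exactly when it is worth more than the average price they face.

We show that this observation proves the main theorem of \citet{LSZ}, henceforth LSZ. In their model, a designer describes a continuous state with at most $N$ signals, and his payoff is a function $u$ of the posterior mean. Their Theorem 1 says that, for strictly convex $u$, an optimal interval partition has the \emph{dual expectations} property. Posterior means are averages between neighboring cutoffs, weighted by the prior. Cutoffs are averages between neighboring posterior means, weighted by the curvature $u''$.

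Existing proofs first derive an optimality condition for a cutoff, by comparing tangent lines of $u$ or by differentiating the payoff. They then solve the condition and recognize the solution as a conditional expectation. We need neither step. When $u''$ is read as the density of a price, the conditional expectation is the expected price, and it enters through its definition. The argument does not use the fact that the signal being tested is a partition, so the optimality of interval partitions comes out of the same inequality.

Section \ref{sec:model} sets up the model, and Section \ref{sec:convex} proves the theorem from Taylor's formula. These two sections contain the whole proof. Sections \ref{sec:S} and \ref{sec:general} recover LSZ's extensions of the theorem to S-shaped and general value functions. Section \ref{sec:discussion} compares the proofs and allows for kinks in $u$.

\textbf{Related literature.}
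Theorem \ref{thm:dual} and Propositions \ref{prop:S} and \ref{prop:general} below are results of LSZ, and our contribution is the way they are proved. On the optimality of interval partitions, see also \citet{Ivanov}. Writing a value function as a mixture of binary decisions is a standard device. It appears in \citet{Schervish} for scoring rules and in \citet{KMZL} for persuasion. LSZ use it in their Example 1, and it is equivalent to the integral representation that they adopt from \citet{GK}. Their proof of Theorem 1, however, works with tangent lines of $u$.

The closest idea is due to \citet{BNS}. They show that efficient two-bidder auctions with finitely many bids have ``mutually centered'' thresholds: each threshold is a conditional mean of the rival's value. They explain this informally by noting that a bidder should win when her value exceeds that mean, and they derive it formally by solving their optimization problem. Our proof turns their explanation into an inequality, with the price in the role of the rival.

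The tangent-line and first-order proofs descend from the quantization arguments of \citet{Lloyd} and \citet{Max}. \citet{BMDG} extend Lloyd's argument to Bregman divergences; see also \citet{BP}. \citet{HS} connect optimal ratings to $k$-means clustering. Moving a small mass of states between signals, as we do in Section \ref{sec:S}, is also a familiar device; see \citet{MS} on the optimality of partitions among finite designs.

\section{Model}
\label{sec:model}

The state $\theta\in[0,1]$ has distribution $F$, with a density $f$ and full support. The value function $u:[0,1]\to\mathbb{R}$ is twice continuously differentiable. An \emph{information structure} is a signal $\sigma$ that is jointly distributed with $\theta$ and takes at most $N$ values. We discard values of probability zero and, as LSZ do, identify values that induce the same posterior mean. Thus $\sigma\in\{1,\ldots,n\}$ for some $n\le N$, and the posterior means $x_k:=\E[\theta\mid\sigma=k]$ satisfy $x_1<\cdots<x_n$. The designer maximizes $V(\sigma):=\E[u(x_\sigma)]$.\footnote{A maximizer exists. The vectors of functions $(\Pr(\sigma=j\mid\theta))_{j\le N}$ form a weakly compact subset of $L^2(F)^N$. The quantities $p_j=\Pr(\sigma=j)$ and $z_j=\E[\theta\ind{\sigma=j}]$ are weakly continuous, and so is $V=\sum_j p_ju(z_j/p_j)$, where a term with $p_j=0$ is read as zero.}

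We call $\sigma$ an \emph{$n$-interval partition} with cutoffs $0=s_0<s_1<\cdots<s_n=1$ if, almost surely, $\sigma=k$ exactly when $\theta\in(s_{k-1},s_k)$. Since $F$ has full support, a partition determines its cutoffs.

Taylor's formula gives $u(x)=u(0)+u'(0)x+\int_0^1(x-t)^+u''(t)\,\rmd t$. Because $\E[x_\sigma]=\E[\theta]$, it follows that
\begin{equation}
\label{eq:price}
V(\sigma)=c+\int_0^1 S_\sigma(t)\,u''(t)\,\rmd t,
\qquad\text{where } S_\sigma(t):=\E[(x_\sigma-t)^+]
\end{equation}
and the constant $c$ does not depend on $\sigma$. Every value function is therefore a weighted sum of copies of the following example.

\begin{example}[Buying at price $t$]
A buyer observes $\sigma$ and may buy a good worth $\theta$ at price $t$. If she buys when $\sigma$ belongs to a set $B$, her expected surplus is
\[
\E[(\theta-t)\ind{\sigma\in B}]=\E[(x_\sigma-t)\ind{\sigma\in B}].
\]
Her best rule is to buy when $x_\sigma>t$, and it yields $S_\sigma(t)$.
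\end{example}

\section{Convex Value Functions}
\label{sec:convex}

For $0\le a<b\le1$, define the average state and the average price on $(a,b)$ by
\[
\phi(a,b):=\frac{\int_a^b\theta f(\theta)\,\rmd\theta}{F(b)-F(a)},
\qquad
\mu(a,b):=\frac{\int_a^b t\,u''(t)\,\rmd t}{u'(b)-u'(a)}.
\]
If $u$ is strictly convex, then $u''\ge0$ and $u'(b)>u'(a)$, so $a<\mu(a,b)<b$.

\begin{theorem}
\label{thm:dual}
Let $u$ be strictly convex, and let $\sigma$ be optimal either (a) among $N$-interval partitions or (b) among all information structures. Then $\sigma$ is an $N$-interval partition, and
\begin{align}
x_k&=\phi(s_{k-1},s_k) &&\text{for } k=1,\ldots,N; \tag{CE-$F$}\label{eq:CEF}\\
s_k&=\mu(x_k,x_{k+1}) &&\text{for } k=1,\ldots,N-1. \tag{CE-$u'$}\label{eq:CEu}
\end{align}
\end{theorem}

\begin{proof}
The points $m_k:=\mu(x_k,x_{k+1})\in(x_k,x_{k+1})$ are the interior cutoffs of an $n$-interval partition $\tau$, which is feasible in both cases. At a price $t\in(x_k,x_{k+1})$, the best rule under $\sigma$ is to buy when $\sigma>k$, and one available rule under $\tau$ is to buy when $\theta>m_k$. At a price outside $[x_1,x_n]$, the best rule under $\sigma$ is to buy always or never, and that rule is also available under $\tau$. Since $u''\ge0$, equation (\ref{eq:price}) gives
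\begin{align}
V(\tau)-V(\sigma)
&\ge\sum_{k=1}^{n-1}\int_{x_k}^{x_{k+1}}
\E\big[(\theta-t)\big(\ind{\theta>m_k}-\ind{\sigma>k}\big)\big]\,u''(t)\,\rmd t \notag\\
&=\sum_{k=1}^{n-1}\big(u'(x_{k+1})-u'(x_k)\big)\,
\E\big[(\theta-m_k)\big(\ind{\theta>m_k}-\ind{\sigma>k}\big)\big],
\label{eq:main}
\end{align}
where the equality replaces $t$ by its average $m_k$. The variable in the last expectation equals $|\theta-m_k|$ when the two indicators differ, and zero otherwise. As $\sigma$ is optimal, the indicators must agree almost surely for every $k$. So $\sigma$ is the interval partition with cutoffs $s_k=m_k$. This is (\ref{eq:CEu}), and (\ref{eq:CEF}) is the definition of $x_k$.

In case (a), $n=N$ by assumption. In case (b), $n=N$ because splitting an interval strictly raises $V$, by Jensen's inequality.
\end{proof}

Case (a) is LSZ's Theorem 1. Case (b) adds their Proposition 2, since their standing assumption that $u''\ne0$ almost everywhere makes every convex $u$ strictly convex.

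The proof also explains why the two conditions have the same form. After scaling $u''$ to be a density, the designer maximizes the expected gains from trade $\theta-t$ between two independent random variables. The points $s_k$ partition the values, and the points $x_k$ partition the prices. Given only that the value lies in $(s_{k-1},s_k)$, trade should occur when the price is below the average value, which is (\ref{eq:CEF}). Given only that the price lies in $(x_k,x_{k+1})$, trade should occur when the value is above the average price, which is (\ref{eq:CEu}).

\section{S-shaped Value Functions}
\label{sec:S}

Inequality (\ref{eq:main}) discards what the buyer gains by adapting her rule to the new signal. If $u''$ takes negative values, that gain can hurt the designer. For a small change of signal, however, it is of second order. Given $\sigma$, define for $k=1,\ldots,n-1$ the affine function
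\[
g_k(\theta):=\int_{x_k}^{x_{k+1}}(\theta-t)\,u''(t)\,\rmd t .
\]
Its slope is $u'(x_{k+1})-u'(x_k)$. When the slope is nonzero, its root is $\mu(x_k,x_{k+1})$, which is now a barycenter under signed weights.

\begin{lemma}
\label{lem:local}
Fix any value function $u$ and any information structure $\sigma$. Let $\tau\in\{1,\ldots,n\}$ be a signal with $\Pr(\tau\ne\sigma)\le\eps$. As $\eps\to0$,
\[
V(\tau)-V(\sigma)=\sum_{k=1}^{n-1}\E\big[g_k(\theta)\big(\ind{\tau>k}-\ind{\sigma>k}\big)\big]+O(\eps^2).
\]
\end{lemma}

\begin{proof}
Let $y_j:=\E[\theta\mid\tau=j]$. We have $\Pr(\tau=j)\ge\Pr(\sigma=j)-\eps$ and
\[
\Pr(\tau=j)\,|y_j-x_j|=\big|\E\big[(\theta-x_j)\big(\ind{\tau=j}-\ind{\sigma=j}\big)\big]\big|\le\eps,
\]
so $y_j-x_j=O(\eps)$. Suppose the buyer observes $\tau$ but keeps her old rule, buying when $x_\tau>t$. Her surplus minus $S_\sigma(t)$, integrated against $u''(t)$, is exactly the sum in the lemma. After signal $j$, the old rule is wrong only if $t$ lies between $x_j$ and $y_j$, and it then loses $|y_j-t|$. So her surplus differs from $S_\tau(t)$ only on a set of prices of length $O(\eps)$, and there by $O(\eps)$. Since $u''$ is bounded, the result follows from (\ref{eq:price}).
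\end{proof}

The value function is \emph{S-shaped} if, for some inflection point $r\in(0,1)$, we have $(r-t)u''(t)>0$ for almost every $t$. This is LSZ's definition combined with their standing assumption on $u''$. Like them, we set aside the case in which disclosing nothing is optimal even with unlimited signals.

\begin{proposition}
\label{prop:S}
Let $u$ be S-shaped. Every optimal information structure is an $N$-interval partition with $u'(x_1)<\cdots<u'(x_N)$ and $s_{N-1}<r$, and it satisfies (\ref{eq:CEF}) and (\ref{eq:CEu}).
\end{proposition}

\begin{proof}
Let $\sigma$ be optimal and fix $k<n$. The S-shape gives $g_k(r)>0$. Hence $g_k$ has at most one root, and $g_k(\theta)\ne0$ almost surely. On the event
\[
D:=\{\sigma=k,\ g_k(\theta)>0\}\cup\{\sigma=k+1,\ g_k(\theta)<0\},
\]
exchange the labels $k$ and $k+1$ with independent probability $\eps$. By Lemma \ref{lem:local}, the payoff changes by $\eps\,\E[|g_k(\theta)|\mathbf{1}_D]+O(\eps^2)$, so $\Pr(D)=0$. Thus, almost surely, $g_k(\theta)<0$ when $\sigma=k$ and $g_k(\theta)>0$ when $\sigma=k+1$.

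Taking conditional means gives $g_k(x_k)<0<g_k(x_{k+1})$. So $g_k$ has positive slope, and its root $m_k=\mu(x_k,x_{k+1})$ lies in $(x_k,x_{k+1})$ and below $r$. Put $m_0=0$ and $m_n=1$. The sign conditions for all $k$ together say that $\sigma=k$ implies $\theta\in(m_{k-1},m_k)$ almost surely. Therefore $\sigma$ is the interval partition with cutoffs $m_k$.

It remains to show that $n=N$. If $2\le n<N$, then $u$ is strictly convex on the first interval, and splitting that interval raises $V$. Suppose $1=n<N$, so that $x_1=\E[\theta]$. The function $h(z):=u(z)-u(x_1)-u'(x_1)(z-x_1)$ is positive on some open interval $I$, for otherwise no signal at all could yield more than $u(x_1)$. Send a second signal with a small constant probability when $\theta\in I$, and let $\delta$ be its total probability. Its posterior mean is $z:=\E[\theta\mid\theta\in I]\in I$, and the other posterior mean becomes $x_1-\delta(z-x_1)/(1-\delta)$. The payoff rises by $\delta h(z)+o(\delta)>0$, a contradiction.
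\end{proof}

This is the characterization in LSZ's Proposition 7. They obtain it from a rotation of the integrated distribution function together with their Propositions 9 and 10, the second of which uses a bi-pooling lemma of \citet{ABSY}. Their proposition also compares $s_{N-1}$ with the censorship threshold of the unconstrained problem. We do not revisit that comparison.

\section{General Value Functions}
\label{sec:general}

With no restriction on the shape of $u$, an optimal information structure need not be an interval partition. Lemma \ref{lem:local} still locates the cutoffs of the best one.

\begin{proposition}
\label{prop:general}
For any value function $u$, a partition that is optimal among $N$-interval partitions satisfies (\ref{eq:CEF}) and $g_k(s_k)=0$ for $k=1,\ldots,N-1$.
\end{proposition}

\begin{proof}
Condition (\ref{eq:CEF}) holds for every interval partition. Move $s_k$ slightly to the left or to the right, and let $\eps>0$ be the prior mass that it passes. By Lemma \ref{lem:local} and the continuity of $g_k$, the payoff changes by $\eps g_k(s_k)+o(\eps)$ or by $-\eps g_k(s_k)+o(\eps)$, respectively. Neither change can be positive.
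\end{proof}

When $u'(x_k)\ne u'(x_{k+1})$, the condition $g_k(s_k)=0$ is (\ref{eq:CEu}). Integration by parts shows that $g_k$ is the tangent line of $u$ at $x_{k+1}$ minus the tangent line at $x_k$, which gives the form stated in LSZ's Proposition 9.

\section{Discussion}
\label{sec:discussion}

\subsection{Comparison with earlier proofs}

We know of two earlier routes to Theorem \ref{thm:dual}. The first uses tangent lines. It expresses the payoff through the tangents of $u$ at the posterior means and shows that each state should be assigned to the highest tangent. It then computes where adjacent tangents cross and identifies the crossing point with $\mu(x_k,x_{k+1})$. LSZ carry this out by constructing a minorant function, ruling out jumps in it, and applying their Lemma 1 to its kinks. Lloyd's argument for the Bregman divergence $u(\theta)-u(x)-u'(x)(\theta-x)$ is a compact version of the same route, in which the last step is an integration by parts.

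Our partition $\tau$ is the one that a step of Lloyd's algorithm would select. The saving is in the verification. We have no envelope of tangents to describe and no crossing point to compute or identify. After (\ref{eq:price}), which is a restatement of the objective in LSZ's model, the problem separates across $k$. Each piece is the fact that $\E[(\theta-m)\mathbf{1}_A]$ is largest for $A=\{\theta>m\}$.

The second route differentiates the payoff in $s_k$, allowing for the induced movement of $x_k$ and $x_{k+1}$. LSZ use it for their Proposition 9. The derivative is $-f(s_k)g_k(s_k)$, so a further step is needed at points where the density vanishes, which full support permits. This route compares only interval partitions, and case (b) then needs a proof of its own. Inequality (\ref{eq:main}) involves no derivative of the payoff and never computes the new posterior means. Of the prior, it uses only that $F$ is atomless with full support.

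\subsection{Value functions with kinks}

The proof of Theorem \ref{thm:dual} does not depend on smoothness. Let $u$ be strictly convex and Lipschitz, and let $N\ge2$. Equation (\ref{eq:price}) holds with $u''(t)\,\rmd t$ replaced by the Stieltjes measure $\rmd u'(t)$ on $(0,1)$, whose atoms are the kinks of $u$. At price $x_k$, the buyer is indifferent after signal $k$. We may therefore group prices into the intervals $[x_k,x_{k+1})$ or into the intervals $(x_k,x_{k+1}]$, and the proof applies to each grouping. So $s_k$ is the average price on both intervals. An atom at either endpoint would make the first average strictly smaller than the second. Hence no optimal posterior mean is a kink, and (\ref{eq:CEu}) holds without ambiguity. This parallels LSZ's Lemma 4 for piecewise affine value functions.

\section{Conclusion}

Dual expectations are the conditions for efficient trade when both the value and the price are sorted into intervals. For convex value functions, this reading reduces the characterization and the optimality of interval partitions to a single inequality. For other value functions, the same comparison holds up to a second-order error, and that is enough to locate the cutoffs.

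\end{document}
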